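\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hx}{\mathcal{H}}
\newcommand{\bo}{\bar\omega}
\newcommand{\by}{\bar y}
\newcommand{\bp}{\bar p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dsd}{$(\mathbf{DSD})_T$}
\newcommand{\ssd}{$(\mathbf{SSD})$}

\title{Shape turnpike for the heat equation on moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the turnpike property when the control is the domain on which the Dirichlet heat equation is posed. The domain may vary in time in any measurable way, under a volume constraint. We first prove that optimal moving domains exist for monotone costs. We then attach to a smooth static optimal shape a family of shape Hessians, one for each time frequency. If they are all positive, measure-turnpike implies exponential turnpike for the state, the adjoint and the domain. If one of them has a negative direction, a periodic motion of the boundary does better than the static shape. We deduce global exponential turnpike theorems for the compliance and for tracking problems, with no smallness condition on the initial state. Finally, we show that the turnpike property can fail in every dimension, and that in dimension one it can fail at a unique, nondegenerate static optimum.
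\end{abstract}

\section{Introduction}

Shapes are usually designed from a steady model and then operated for a long time. The turnpike question asks whether one could do substantially better by letting the shape move. For the heat equation, it concerns the problem of choosing domains $\omega(t)$ of bounded volume that minimize
\begin{equation}\label{cost}
J_T(\omega)=\frac1T\int_0^T j(y(t))\,dt,
\end{equation}
where
\begin{equation}\label{heat}
\partial_ty-\Delta y=f\ \text{ in }\omega(t),\qquad y=0\ \text{ outside }\omega(t),\qquad y(0)=y_0.
\end{equation}
Its static counterpart is a classical problem of shape optimization:
\begin{equation}\label{static}
\min_\omega j(y),\qquad -\Delta y=f\ \text{ in }\omega,\qquad y=0\ \text{ outside }\omega .
\end{equation}
Do optimal domains for \eqref{cost}--\eqref{heat} stay close to a solution of \eqref{static}, except near $t=0$ and $t=T$?

For controls acting on a fixed state space, exponential turnpike is well understood. We refer to \cite{PZ,TZ,TZZ1}, to the survey \cite{GZ}, and to \cite{TZeZ} for recent global results on a nonlinear equation. Much less is known for shapes. The papers \cite{AMP,TZZ2,JSHS} prove convergence of optimal designs as $T\to\infty$, for designs that do not depend on time. Tr\'elat, Zhang and Zuazua \cite{TZZ2}, who treat \eqref{heat} in that setting, describe the case of time-varying domains as completely open. Lance, Tr\'elat and Zuazua \cite{LTZ} formulated the turnpike problem for general time-varying shapes. They proved integral and measure-turnpike when the shape is the support of a source term, a problem whose relaxation is convex, and conjectured an exponential estimate for its tracking cost. Mazari and Ruiz-Balet \cite{MRB} proved an integral turnpike for bounded potentials, assuming that the static optimal sets are smooth and have a coercive shape Hessian. To our knowledge, no turnpike theorem is available when the domain of the equation moves.

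We prove such a theorem here, with an exponential rate, among all measurable moving domains. Its second-order hypothesis is necessary up to the case of equality. We also show that optimality for \eqref{static} does not by itself make a shape a turnpike.

The usual proof of exponential turnpike linearizes the optimality system. This is not available here, since a competitor may have holes, split, or jump in time. We use instead the storage function $\frac12\int(\bp/\by)y^2$, where $\by$ and $\bp$ are the static state and adjoint. It gives a second-order expansion of the cost along arbitrary paths of sets. We then control the adjoint by the heat flux that the state loses through the moving boundary.

Several ingredients have known ancestors. Frequency tests for periodic improvement go back to \cite{BFG} in finite dimension. Iterated comparison with the steady control is used in \cite{DGSW,EGPZ}. Weighted functionals built from a solution and its adjoint appear in \cite{MMP}. Our expansion uses a calibrating vector field in the spirit of \cite{ABD,FLS}; other approaches to stability for static shapes are in \cite{BDV,DL}. The idea of deriving turnpike from quantitative shape inequalities is due to \cite{MRB}.

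\section{Shape turnpike for moving domains}

We use the following notation:
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $L^2$;
\item $|A|$ is the measure of a set $A$ and $\chi_A$ is its indicator function;
\item states and adjoints are extended by zero, and space integrals are over $\Omega$ by default;
\item $c,C$ are positive constants that depend on the data, but not on $T$ or on the moving domain.
\end{itemize}

\subsection{Setting}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, let $L\in(0,1)$ and $m=L|\Omega|$. As in \cite{LTZ}, the admissible shapes are
$$\mathcal U_L=\{\omega\subset\Omega\text{ measurable}:\ |\omega|\le m\}.$$
We fix $f\in C^\infty(\overline\Omega)$ with $\min f>0$, and $y_0\in L^\infty(\Omega)$ with $y_0\ge0$. The running cost is
$$j(u)=\frac\gamma2\|u\|^2-(z,u),\qquad \gamma\ge0,\quad z\text{ Lipschitz on }\overline\Omega .$$
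The \emph{tracking case} is $\gamma=1$, $z=y_d$, where $j(u)=\frac12\|u-y_d\|^2$ up to a constant. The \emph{compliance case} is $\gamma=0$, $z=f$, where one maximizes $(f,y)$.

\paragraph{Dynamical problem \dsd.}
A \emph{path} is a map $t\mapsto\omega(t)\in\mathcal U_L$ such that $\chi_{\omega(t)}(x)$ is measurable in $(t,x)$. We impose the Dirichlet condition by penalization. Set $V_n=n\chi_{\Omega\setminus\omega(t)}$. The \emph{state} $y$ is the decreasing limit, as $n\to\infty$, of the solutions of
\begin{equation}\label{pen}
\partial_ty_n-\Delta y_n+V_ny_n=f\chi_{\omega(t)},\qquad y_n|_{\partial\Omega}=0,\qquad y_n(0)=y_0 .
\end{equation}
The \emph{adjoint} $p$ is the limit of the solutions of
\begin{equation}\label{penadj}
-\partial_tp_n-\Delta p_n+V_np_n=z-\gamma y,\qquad p_n|_{\partial\Omega}=0,\qquad p_n(T)=0 .
\end{equation}
Their basic properties are collected in Appendix \ref{app}. Problem \dsd\ is to minimize $J_T$ over all paths. A path is \emph{$\eta$-optimal} if $TJ_T(\omega)\le T\inf J_T+\eta$. Optimal paths correspond to $\eta=0$.

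\paragraph{Static problem \ssd.}
For measurable $\omega\subset\Omega$, let $y_\omega$ minimize $E(u)=\|\nabla u\|^2-2(f,u)$ among the $u\in H^1_0(\Omega)$ that vanish a.e.\ outside $\omega$. Problem \ssd\ is to minimize $j(y_\omega)$ over $\mathcal U_L$, and $\bar J$ denotes the infimum. All states, static or dynamical, take values in $[0,M]$, where $M=\|y_0\|_\infty+\|y_\Omega\|_\infty$.

\subsection{Preliminaries}

\paragraph{First-order conditions.}
Let $\bo$ be an open set with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$. Assume that $\bo\cup\Gamma\subset\Omega$ and that $z$ is smooth on $\bo\cup\Gamma$. Set $\by=y_{\bo}$ and $g=z-\gamma\by$, and let $\bp\in H^1_0(\bo)$ solve $-\Delta\bp=g$. Derivatives of $\by$ and $\bp$ on $\Gamma$ are taken from the inside.

\begin{defn}
The set $\bo$ is a \emph{regular critical shape} if $|\bo|=m$, $\bp>0$ in $\bo$, and $|\nabla\by|\,|\nabla\bp|$ equals a constant $\Lambda>0$ on $\Gamma$.
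\end{defn}

By Hadamard's formula \cite{HP} and Hopf's lemma, this holds whenever $\bo$ solves \ssd\ and $g>0$ in $\bo$. Smoothness is a natural assumption: for linear costs with a volume penalty, optimal free boundaries are smooth when $d\le4$ \cite{BMMTV}.

\paragraph{Shape Hessian at frequency $\xi$.}
For a regular critical shape, $\rho=\bp/\by$ is smooth and positive on $\bo\cup\Gamma$. We extend it to a smooth positive function on $\overline\Omega$. For complex-valued $v\in H^1(\bo)$ we set
\begin{equation}\label{Q}
Q(v)=\int_{\bo}\Big(\rho|\nabla v|^2+\frac{\gamma-\Delta\rho}2|v|^2\Big)-\int_\Gamma\frac{\partial_\nu(\rho|\nabla\by|^2)}{2|\nabla\by|^2}|v|^2 ,
\end{equation}
and, for $\xi\in\R$,
$$\mathcal V=\Big\{v\in H^1(\bo):\int_\Gamma\frac v{|\nabla\by|}=0\Big\},\qquad \Hx_\xi=\{v\in\mathcal V:\ \Delta v=i\xi v\text{ in }\bo\}.$$
An element $v\in\Hx_\xi$ is the linear response of the state to the volume-preserving normal displacement $e^{i\xi t}v/|\nabla\by|$ of $\Gamma$. Section \ref{sec:conv} shows that $Q(v)$ gives the second variation of the mean cost. In particular, $2Q|_{\Hx_0}$ is the usual shape Hessian of \ssd. Our hypothesis is
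\begin{equation}\tag{H}\label{H}
Q(v)>0\qquad\text{for all }\xi\in\R\text{ and all }v\in\Hx_\xi\setminus\{0\}.
\end{equation}

\subsection{Main results}

\paragraph{Existence of optimal moving domains.}

\begin{thm}\label{thm:exist}
If $z\ge\gamma M$ in $\Omega$, then \ssd\ has a solution, and \dsd\ has a solution for every $T>0$.
\end{thm}

This covers the compliance case, and the tracking case with $y_d\ge M$. The static statement goes back to Buttazzo and Dal Maso \cite{BDM}. The theorems below concern $\eta$-optimal paths, so they apply whether or not a minimizer exists.

\paragraph{From measure-turnpike to exponential turnpike.}
The \emph{excess} of a path is
$$W_T(\omega)=\int_0^T\big(j(y(t))-j(\by)\big)\,dt .$$
The constant path $\bo$ has excess at most some $K_0$ independent of $T$. Hence $\eta$-optimal paths have excess at most $K_0+\eta$. Following \cite{GM}, we state the qualitative turnpike property for all paths of bounded excess.

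\begin{defn}
\emph{Measure-turnpike} holds at $\bo$ if, for all $K,\eps>0$, there is $\Theta(K,\eps)<\infty$ such that, for every $T$ and every path with $W_T(\omega)\le K$,
$$|\{t\in[0,T]:\|y(t)-\by\|>\eps\}|\le\Theta(K,\eps).$$
\emph{Exponential turnpike} holds at $\bo$ if there are $C,\mu>0$ such that, for all $T>0$ and $\eta\in[0,1]$, every $\eta$-optimal path satisfies, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{expo}
\|y(t)-\by\|+\|p(t)-\bp\|+\|\chi_{\omega(t)}-\chi_{\bo}\|\le C\big(e^{-\mu t}+e^{-\mu(T-t)}+\eta^\mu\big).
\end{equation}
\end{defn}

We say that a time-periodic path \emph{beats} $\bo$ if $\limsup_{T\to\infty}J_T(\omega)<j(\by)$. Since $j$ is Lipschitz on bounded sets, every $1$-optimal path then satisfies $\|y(t)-\by\|\ge c$ on a set of times of measure at least $cT$, for large $T$. Both turnpike properties therefore fail.

\begin{thm}\label{thm:main}
Let $\bo$ be a regular critical shape.
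\begin{enumerate}[(i)]
\item If \eqref{H} holds, then measure-turnpike at $\bo$ implies exponential turnpike at $\bo$.
\item If $Q(v)<0$ for some $\xi\in\R$ and $v\in\Hx_\xi$, then a smooth time-periodic path beats $\bo$.
\end{enumerate}
\end{thm}

\paragraph{Global exponential turnpike.}
In the next theorem no turnpike property is assumed.

\begin{thm}\label{thm:global}\
\begin{enumerate}[(i)]
\item \emph{Compliance.} Assume that \ssd\ has a unique solution $\bo$ up to null sets, and that $\bo$ is smooth with closure in $\Omega$. If its usual shape Hessian is positive, that is, $Q>0$ on $\Hx_0\setminus\{0\}$, then exponential turnpike holds at $\bo$.
\item \emph{Tracking of a radial target.} Let $\bo$ be the ball $B(0,r_0)$ of volume $m$, with closure in $\Omega$. Let $f$ and $y_d$ be restrictions of smooth radial nonincreasing functions. Assume that $y_d>\by$ in $\bo$ and that $y_d'(r)\le-cr$ on $[0,r_0]$ for some $c>0$. Then exponential turnpike holds at $\bo$.
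\item \emph{A threshold for tracking.} Let $\bo$ be a regular critical shape, with $g$ as above, and consider the targets $y_d=\by+\lambda g$, $\lambda>0$. There is $\lambda^*\in(0,\infty]$ such that exponential turnpike holds at $\bo$ for $\lambda<\lambda^*$, and a periodic path beats $\bo$ for $\lambda>\lambda^*$.
\end{enumerate}
\end{thm}

For example, take $f=1$ and $y_d=A-|x|^2$ with $A$ large, in any $\Omega$ containing the closed ball of volume $m$ centered at $0$. For every $y_0$, optimal moving domains exist, and all of them satisfy \eqref{expo} with $\eta=0$ and $\bo$ equal to that ball.

\paragraph{Failure of the turnpike property.}

\begin{thm}\label{thm:fail}
Consider the tracking case.
\begin{enumerate}[(i)]
\item In every dimension there are $\Omega$, $L$, $y_0$ and smooth $f>0$, $y_d\ge M$ such that
$$\limsup_{T\to\infty}\ \min J_T<\bar J .$$
\item For $d=1$ there are data for which \ssd\ has a unique solution, this solution is a regular critical shape with positive shape Hessian, and a smooth periodic path beats it.
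\end{enumerate}
\end{thm}

In (i), optimal states stay away from \emph{all} static states for a positive fraction of the time. Part (ii) shows that the nonzero frequencies in \eqref{H} carry information that the static problem does not contain.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:exist}}

Let $y^k$ be the states of a minimizing sequence. They are bounded in $L^\infty$ and in $L^2(0,T;H^1_0(\Omega))$, so the nonnegative measures in \eqref{flux} are locally bounded. By (A4), a subsequence converges to some $v$ in $L^2$, a.e., and weakly in $L^2(0,T;H^1_0(\Omega))$. Fatou's lemma shows that $\omega(t)=\{v(t)>0\}$ belongs to $\mathcal U_L$ for a.e.\ $t$. Let $y$ be the state of this path. We claim that $v\le y$.

Let $q\ge0$ belong to $L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$, with $q(T)=0$. We test \eqref{pen} for the $k$-th path with $q$, drop the penalty, and let $n$ and then $k$ tend to infinity:
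$$\int_0^T\big(-\langle\partial_tq,v\rangle+(\nabla q,\nabla v)\big)\le\int_0^T(f,q)+(y_0,q(0)).$$
Given a bounded $h\ge0$, choose $q$ solving $-\partial_tq-\Delta q+V_nq=h$, with $V_n$ built from $\omega$. Since $V_nv=0$, we obtain $\iint hv\le\iint h\tilde y_n$, where $\tilde y_n$ solves \eqref{pen} with source $f$. The maximum principle gives $\tilde y_n\le y_n+\|f\|_\infty/n$. Hence $v\le y$.

The function $s\mapsto\frac\gamma2s^2-z(x)s$ is nonincreasing on $[0,M]$. Thus $j(y)\le j(v)$, and $\omega$ is optimal. The same argument without the time variable applies to \ssd. \qed

\subsection{Estimates along an arbitrary path}

Let $\bo$ be a regular critical shape and let $\delta$ be the distance to $\Gamma$. We have $c\delta\le\by\le C\delta$ in $\bo$. For a small fixed $\delta_0>0$, define
$$X=\nabla\by\ \text{ in }\bo,\qquad X=-\sqrt{\Lambda/\rho}\,\big(1-\delta^2/\delta_0^2\big)_+\nabla\delta\ \text{ outside }\bo .$$
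Since $\rho|\nabla\by|^2=\Lambda$ on $\Gamma$, the field $X$ is Lipschitz. Let $\sigma$ be a smooth function equal to $-\partial_\nu(\rho|\nabla\by|^2)/|\nabla\by|$ on $\Gamma$, and put
$$\beta=\Lambda-\rho|X|^2,\qquad Z=\rho X/\Lambda,\qquad Y=\sigma Z .$$
Then $|\beta|\le C\delta$ everywhere, $c\delta^2\le\beta\le C\delta^2$ outside $\bo$, and $Z=-\nu/|\nabla\by|$ on $\Gamma$. The quadratic form
$$\mathcal Q(w,\zeta)=\int\Big(\rho|\zeta|^2-w\,Y\cdot\zeta+\frac{\gamma-\Delta\rho-\dv Y}2\,w^2\Big)$$
is continuous on $L^2(\Omega)\times L^2(\Omega)^d$. By the divergence theorem,
\begin{equation}\label{QQ}
\mathcal Q(v\chi_{\bo},\chi_{\bo}\nabla v)=Q(v)\qquad\text{for real }v\in H^1(\bo).
\end{equation}

Now fix a path. A time is \emph{good} if $y(t)\in H^1_0(\Omega)$ and $y(t),p(t)$ vanish a.e.\ outside $\omega(t)$. Almost every time is good. We write $w=y-\by$ and, at good times,
$$\zeta=(\nabla y-X)\chi_\omega,\qquad \Sigma=\omega\triangle\bo,\qquad \E=\|\zeta\|^2+\|w\|^2+\int_\Sigma\delta^2+(m-|\omega|),$$
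$$e=j(y)-j(\by)+\int\Big(\rho|\nabla y|^2-\frac12y^2\Delta\rho-\rho fy\Big).$$
Since $\rho\by=\bp$, the energy identity \eqref{energy} gives, for all $a<b$,
\begin{equation}\label{rot}
\int_a^b\big(j(y)-j(\by)\big)=\int_a^be+\D(a,b)+\Big[(\bp,w)+\frac12\int\rho w^2\Big]_a^b ,
\end{equation}
where $\D\ge0$ is the energy defect \eqref{defect}. We set $\M(a,b)=\int_a^b\E+\D(a,b)$.

\begin{lem}[Expansion of the cost]\label{lem:exp}
There are $c_0\in(0,1]$ and $C_0>0$ such that, at every good time,
\begin{align}
&e=\mathcal Q(w,\zeta)+\int_{\omega\setminus\bo}\beta+\Lambda(m-|\omega|)+O\Big(\int_\Sigma\delta|w|\Big),\label{expand}\\
&e\ge c_0\E-C_0\|w\|^2.\label{garding}
\end{align}
Moreover, for every measurable $A\subset\Omega$,
\begin{equation}\label{aux}
\int_Aw^2\le C|A|^{1/d}\E,\qquad \Big|\int(w\dv Z+Z\cdot\zeta)\Big|\le C\E,\qquad |\Sigma|\le C\|w\|^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
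Since $y\ge0$, and $y$ and $\nabla y$ vanish a.e.\ outside $\omega$, we have
\begin{equation}\label{gradw}
\nabla w=\zeta+(\chi_\omega-\chi_{\bo})X,\qquad (\chi_\omega-\chi_{\bo})w=\chi_\Sigma|w| .
\end{equation}
For a Lipschitz field $P$, the equality $\int\dv(w^2P)=0$ therefore reads
\begin{equation}\label{trace}
\int_\Sigma(P\cdot X)|w|=-\int\Big(wP\cdot\zeta+\frac12w^2\dv P\Big).
\end{equation}

We have $j(y)-j(\by)=\frac\gamma2\|w\|^2-(g,w)$ and
$$\int\rho|\nabla y|^2=\int\rho|\zeta|^2-2\int y\dv(\rho X)-\int_\omega\rho|X|^2 .$$
For the pair $(\by,\bo)$, both $\zeta$ and $e$ vanish; for $e$, test the static equation with $\rho\by$. By subtraction,
\begin{equation}\label{exact}
e=\int\Big(\rho|\zeta|^2+\frac{\gamma-\Delta\rho}2w^2+Rw+\beta(\chi_\omega-\chi_{\bo})\Big)+\Lambda(m-|\omega|),
\end{equation}
where $R=-2\dv(\rho X)-\by\Delta\rho-\rho f-g$. In $\bo$ we have $R=-\Delta\bp-g-\rho(\Delta\by+f)=0$.

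Let $[\cdot]$ denote the jump across $\Gamma$, outside minus inside. The tangential derivatives of $X$ do not jump, and $X=-|\nabla\by|\nu$ on $\Gamma$. Hence
$$[R]=-2\rho\,\nu\cdot[\partial_\nu X],\qquad [\partial_\nu\beta]=2\rho|\nabla\by|\,\nu\cdot[\partial_\nu X].$$
The derivative $\partial_\nu\beta$ equals $0$ from outside and $\sigma|\nabla\by|$ from inside, so $[R]=\sigma$. Thus $R=\sigma+O(\delta)$ outside $\bo$, and $-\beta=(\sigma+O(\delta))\by$ in $\bo$. Since $Y\cdot X=\sigma+O(\delta)$,
$$\int Rw-\int_{\bo\setminus\omega}\beta=\int_\Sigma\big(Y\cdot X+O(\delta)\big)|w| .$$
Together with \eqref{exact} and \eqref{trace} for $P=Y$, this proves \eqref{expand}. Inequality \eqref{garding} follows from Young's inequality, because $\int_{\bo\setminus\omega}\delta^2\le C\|w\|^2$ and $\int_\Sigma\delta|w|\le\E^{1/2}\|w\|$.

We have $Z\cdot X=1-\beta/\Lambda=1+O(\delta)$, so \eqref{trace} with $P=Z$ gives $\int_\Sigma|w|\le C\E$. By \eqref{gradw}, $\|\nabla(w^2)\|_{L^1}\le C\E$. The embedding $W^{1,1}_0\subset L^{d/(d-1)}$ yields the first bound in \eqref{aux}. Next, $\int\dv(wZ)=0$ gives
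$$\int(w\dv Z+Z\cdot\zeta)=m-|\omega|+\frac1\Lambda\int\beta(\chi_\omega-\chi_{\bo}).$$
As $|\beta|\le C(\delta^2+|w|)$ on $\Sigma$, this is $O(\E)$. Finally, $|\Sigma|\le2|\bo\setminus\omega|$ and $|\bo\setminus\omega|^3\le C\int_{\bo\setminus\omega}\delta^2\le C\|w\|^2$.
\end{proof}

Let $\phi\in C_c^\infty(\Omega)$ agree with $\by$ in $\bo$, and set $\psi=\rho\phi$, which agrees with $\bp$ in $\bo$. The Lipschitz functions $\phi-\by$, $\nabla\phi-X$ and $g+\Delta\psi$ vanish in $\bo$, so they are $O(\delta)$ outside.

\begin{lem}[Flux and adjoint]\label{lem:adj}
Let $a<b$ be good times and $B=\M(a,b)+\E(a)+\E(b)$. Let $y_n$ solve the penalized equation on $(a,b)$ with $y_n(a)=y(a)$. Then
\begin{align}
&\limsup_{n\to\infty}\int_a^b\!\!\int V_ny_n\phi^2\le CB,\label{fluxest}\\
&\sup_{a\le t\le b}\int y(t)(p(t)-\psi)^2+\int_a^b\|p-\bp\|^2\le C\big(B+\|p(b)-\bp\|^2\big).\label{adjest}
\end{align}
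\end{lem}

\begin{proof}
Put $u_n=y_n-\phi$ and $u=y-\phi$. At good times, $\int_\omega(u^2+|\nabla u|^2)\le C\E$. We test the equation of $y_n$ with $u_n^2$:
$$\iint V_ny_nu_n^2=\iint f\chi_\omega u_n^2-\frac13\Big[\int u_n^3\Big]_a^b-2\iint u_n\nabla y_n\cdot\nabla u_n .$$
The limit of the first term on the right is at most $CB$. So is the limit of the second, since expanding $u^3=(w+\by-\phi)^3$ gives $|\int u^3-\int(\by-\phi)^3|\le C\E$. In the third, write $d_n=\nabla(y_n-y)$, which tends weakly to $0$. The integrand is
$$u_n\nabla y\cdot\nabla u+u_n(\nabla y+\nabla u)\cdot d_n+u_n|d_n|^2 .$$
Now $u_n\to u$ boundedly and a.e., and $|\nabla y|\le(C+|\nabla u|)\chi_\omega$. In the limit, the three contributions are therefore bounded by $C\int_a^b\E$, $0$ and $C\D(a,b)$. Finally, $\phi^2\le u_n^2+Cy_n$ and $\limsup\iint V_ny_n^2\le C\D(a,b)$. This proves \eqref{fluxest}.

Let $p_n$ solve the equation in \eqref{penadj} on $(a,b)$ with $p_n(b)=p(b)$. Put $r_n=p_n-\psi$ and $r=p-\psi$. Then
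$$-\partial_tr_n-\Delta r_n+V_np_n=F:=g+\Delta\psi-\gamma w,\qquad \int_\omega F^2\le C\E .$$
Using both equations and $2p_nr_n-r_n^2=p_n^2-\psi^2$, we find
$$\frac d{dt}\int y_nr_n^2=\int\Big(f\chi_\omega r_n^2+2y_n|\nabla r_n|^2+V_ny_n(p_n^2-\psi^2)-2Fy_nr_n\Big).$$
We integrate over $(t,b)$, apply \eqref{fluxest} and let $n\to\infty$:
$$\int y(t)r(t)^2+\int_t^b\!\!\int_\omega fr^2\le\int y(b)r(b)^2+CB+C\int_t^b\!\!\int_\omega|Fr| .$$
Since $\min f>0$, Young's inequality absorbs the last term. To conclude, note that $\|p-\bp-r\chi_\omega\|^2=\int_\Sigma\psi^2\le C\E$ at good times.
\end{proof}

The state can jump in time. The next lemma replaces continuity.

\begin{lem}\label{lem:point}
If $0<\tau\le1$ and $[t-\tau,t+\tau]\subset[0,T]$, then
$$\|w(t)\|^2\le C\Big(\frac1\tau\int_{t-\tau}^{t+\tau}\|w\|+\sqrt\tau\Big).$$
\end{lem}

\begin{proof}
Let $0<h<\tau$. By (A1), $y(s+h)\le e^{h\Delta}y(s)+Ch$. Also $\|e^{h\Delta}\by-\by\|\le C\sqrt h$, since $\by\in H^1_0(\Omega)$. Hence
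$$\|w(t)_+\|\le\|w(t-h)\|+C\sqrt h,\qquad -\int w(t)\le-\int w(t+h)+Ch .$$
As $w$ is bounded and $|w|=2w_+-w$, we get $\|w(t)\|^2\le C(\|w(t-h)\|+\|w(t+h)\|+\sqrt h)$. Average over $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}

We first use \eqref{H} to remove the negative term in \eqref{garding}, after integration in time.

\begin{lem}[Local dissipativity]\label{lem:diss}
Assume \eqref{H}. There are $\eps_0,N,C>0$ such that every path with $\|w\|\le\eps_0$ on $[a,b]$ satisfies
$$\M(a,b)\le C\Big(\int_a^be+\D(a,b)\Big)+C\int_{\partial(a,b)}\|w\|^2 ,$$
where $\partial(a,b)$ is the set of times in $(a,b)$ within distance $2N$ of $a$ or $b$.
\end{lem}

\begin{proof}
\emph{Step 1: the linear inequality.} There are $\kappa,K>0$ such that
\begin{equation}\label{freq}
Q(v)+K\|i\xi v-\Delta v\|^2\ge\kappa\|v\|^2\qquad(\xi\in\R,\ v\in\mathcal V,\ \Delta v\in L^2(\bo)).
\end{equation}
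Otherwise there are $\xi_k,v_k$ with $\|v_k\|=1$ and $Q(v_k)+k\|i\xi_kv_k-\Delta v_k\|^2\le1/k$. The trace inequality gives $Q(v)\ge c\|\nabla v\|^2-C\|v\|^2$. So $v_k$ is bounded in $H^1$, and $i\xi_kv_k-\Delta v_k\to0$. A subsequence converges weakly to some $v\in\mathcal V$ with $\|v\|=1$ and $Q(v)\le0$. Testing against $\varphi\in C^\infty_c(\bo)$ with $(v,\varphi)\ne0$ shows that $\xi_k$ is bounded. Then $v\in\Hx_\xi$ for some $\xi$, which contradicts \eqref{H}.

By dilating a fixed function, choose $N$, $I=(-N,N)$ and $\theta\in C_c^\infty(I)$ such that $\sum_{l\in\mathbf Z}\theta(t-lN)^2=1$ and $K\theta'^2\le\kappa/4$. If $v\in L^2(I;\mathcal V)$ solves $\partial_tv=\Delta v$ in $I\times\bo$, then $(\partial_t-\Delta)(\theta v)=\theta'v$. By \eqref{freq} and Plancherel's theorem in time,
\begin{equation}\label{linwin}
\int_I\theta^2Q(v)\ge\int_I(\kappa\theta^2-K\theta'^2)\|v\|^2 .
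\end{equation}

\emph{Step 2: the nonlinear inequality on $I$.} Let $\alpha=c_0\kappa/(8C_0)$. We claim that there is $\eps_0>0$ such that, after a time translation, $\sup_I\|w\|\le\eps_0$ implies
\begin{equation}\label{win}
\int_I\theta^2e\ge\int_I(\kappa\theta^2-K\theta'^2)\|w\|^2-\alpha\M(I).
\end{equation}
Suppose that a sequence of paths violates \eqref{win}, with $\sup_I\|w_k\|\to0$. Put $a_k=\M_k(I)^{1/2}$. By \eqref{garding}, $0<\alpha a_k^2\le C\int_I\|w_k\|^2\to0$. By \eqref{aux}, $|\Sigma_k(t)|\to0$ uniformly over good times. Along a subsequence, $v_k=w_k/a_k$ and $\zeta_k/a_k$ converge weakly in $L^2(I\times\Omega)$, to $v$ and $\zeta_\infty$. Both limits vanish outside $\bo$, because there the two sequences are supported in $\Sigma_k$.

Let $O_s=\{x\in\bo:\delta(x)>s\}$, with $s$ small. Since $|O_s\setminus\omega_k|\le s^{-2}\E_k$, formula \eqref{gradw} shows that $v_k$ is bounded in $L^2(I;H^1(O_s))$ and that $\nabla v_k-\zeta_k/a_k\to0$ in $L^1(I\times O_s)$. Hence $v\in L^2(I;H^1(\bo))$ and $\zeta_\infty=\chi_{\bo}\nabla v$. The second bound in \eqref{aux}, divided by $a_k$, gives $\int_{\bo}\dv(vZ)=0$ for a.e.\ $t$. This means that $v(t)\in\mathcal V$.

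By \eqref{flux}, in $I\times\bo$ we have
$$\partial_tw_k-\Delta w_k=-\pi_k-f\chi_{\bo\setminus\omega_k}.$$
Let $I'\Subset I$ be an interval. Choose good times on both sides of $I'$ at which $\E_k\le C_{I'}a_k^2$. Then \eqref{fluxest} shows that the right-hand side above has mass $O(a_k^2)$ on $I'\times O_s$. Therefore $\partial_tv=\Delta v$ in $I\times\bo$, and by (A4) $v_k\to v$ strongly in $L^2(I'\times O_s)$. The first bound in \eqref{aux}, with $A=(\bo\setminus O_s)\cup\Sigma_k$, gives
$$\limsup_k\int_I\int_{\Omega\setminus O_s}v_k^2\le Cs^{1/d}.$$
So $v_k\to v$ strongly in $L^2(I'\times\Omega)$. The same bound gives $\int_{\Sigma_k}\delta|w_k|\le C|\Sigma_k|^{1/(2d)}\E_k$, whose time integral is $o(a_k^2)$.

By \eqref{expand}, \eqref{QQ} and weak lower semicontinuity,
$$\liminf_k\ a_k^{-2}\int_I\theta^2e_k\ge\int_I\theta^2Q(v).$$
The failure of \eqref{win} now yields $\int\theta^2Q(v)\le\int(\kappa\theta^2-K\theta'^2)\|v\|^2-\alpha$. This contradicts \eqref{linwin}.

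\emph{Step 3: summation.} We sum \eqref{win} over the intervals $a+lN+I$ contained in $(a,b)$. Each time lies in at most two of them. The weights $\theta^2$ add up to at most $1$, and to exactly $1$ outside $\partial(a,b)$. Using $e\ge-C_0\|w\|^2$ on $\partial(a,b)$, we get
$$\int_a^be+\D(a,b)\ge\frac\kappa2\int_a^b\|w\|^2-2\alpha\M(a,b)-C\int_{\partial(a,b)}\|w\|^2 .$$
By \eqref{garding}, the left-hand side is also at least $c_0\M(a,b)-C_0\int_a^b\|w\|^2$. We add $2C_0/\kappa$ times the first inequality to the second. The integrals of $\|w\|^2$ over $(a,b)$ cancel, and $\M(a,b)$ keeps the coefficient $c_0/2$.
\end{proof}

We now prove the theorem. Let $\omega$ be $\eta$-optimal, with $\eta\le1$.

\medskip\noindent\emph{Step 1: comparison with the static shape.}
Let $a<b$. Replace $\omega(t)$ by $\bo$ on $(a,b)$, and call $\hat y=\by+\hat w$ the new state. By (A2), $\|\hat w(t)\|\le e^{-c(t-a)}\|w(a)\|$ on $(a,b]$, and $\int_a^b(g,\hat w)=(\bp,w(a)-\hat w(b))$. Hence
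$$\int_a^b\big(j(\hat y)-j(\by)\big)\le(\bp,\hat w(b)-w(a))+C\|w(a)\|^2 .$$
For $t\ge b$ we have $\hat y(t)-y(t)=U(t,b)h$, where $h=\hat w(b)-w(b)$. By \eqref{duhamel},
$$\int_b^T\big(j(\hat y)-j(y)\big)\le-(p(b),h)+C\|h\|^2 .$$
Since $\omega$ is $\eta$-optimal, these two bounds give
\begin{equation}\label{cut}
\int_a^b\big(j(y)-j(\by)\big)\le\eta+\big[(\bp,w)\big]_a^b-(p(b)-\bp,h)+C\big(\|w(a)\|^2+\|w(b)\|^2\big).
\end{equation}
The linear terms in \eqref{cut} and \eqref{rot} are the same. If $\|w\|\le\eps_0$ on $[a,b]$, Lemma \ref{lem:diss} therefore yields
\begin{equation}\label{Mest}
\M(a,b)\le C\Big(\eta+\|w(a)\|^2+\|w(b)\|^2+\|p(b)-\bp\|^2+\int_{\partial(a,b)}\|w\|^2\Big).
\end{equation}

\noindent\emph{Step 2: there is no excursion in the middle of $[0,T]$.}
We claim that there are $T_0,\eta_0>0$ such that $\|w\|\le\eps_0$ on $[T_0,T-T_0]$ whenever $\eta\le\eta_0$.

By Lemma \ref{lem:point} and the boundedness of $w$, there is $\eps_1>0$ with the following property: if $\|w(t)\|>\eps_0$ and $1\le t\le T-1$, then $\|w\|>2\eps_1$ on a subset of $(t-1,t+1)$ of measure at least $\eps_1$. Fix an integer $k$ with $k\eps_1>\Theta(K_0+2,\eps_1)$. Let $\eps>0$ be small and $T_0=\Theta(K_0+1,\eps)+2$.

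Suppose that $\|w(t)\|>\eps_0$ for some $t\in[T_0,T-T_0]$. By measure-turnpike there are $a\le T_0-1$ and $b\ge T-T_0+1$ with $\|w(a)\|,\|w(b)\|\le\eps$. By \eqref{cut}, the excess on $(a,b)$ is at most $\eta+C\eps$. We build a longer path by running $\omega|_{(0,a)}$, then $k$ copies of $\omega|_{(a,b)}$, then $\omega|_{(b,T)}$. By (A1), on each piece its state differs from the corresponding copy of $y$ by at most $2k\eps$, and the difference decays exponentially along the piece. Its excess is thus at most $K_0+1+k\eta+Ck^2\eps$.

Choose $\eps$ and $\eta_0$ so that this is at most $K_0+2$ and $2k\eps\le\eps_1$. The new state is then at distance more than $\eps_1$ from $\by$ for a total time at least $k\eps_1$. This contradicts the choice of $k$.

\medskip\noindent\emph{Step 3: geometric decay.}
The left-hand side of \eqref{expo} is bounded. We may therefore assume that $\eta\le\eta_0$ and that $S=\min(t-T_0,T-T_0-t)\ge1$. Let
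$$G=\E+\|p-\bp\|^2,\qquad \Phi(s)=\int_{t-s}^{t+s}G\quad(0\le s\le S).$$
By \eqref{Mest}, $\M(t-S,t+S)\le C$. So there are good times within distance $1$ of $t\pm S$ at which $\E\le C$, and \eqref{adjest} gives $\Phi(S)\le C$.

For a.e.\ $s\in(2N,S)$, we apply \eqref{Mest} and \eqref{adjest} with $a=t-s$ and $b=t+s$:
$$\Phi(s)\le C\big(\Phi'(s)+\Phi(s)-\Phi(s-2N)+\eta\big).$$
Let $N'=2N+1$ and $0\le s\le S-N'$. Integration over $(s+2N,s+N')$ gives $\Phi(s)\le2C(\Phi(s+N')-\Phi(s))+C\eta$. Hence
$$\Phi(s)\le\frac{2C}{2C+1}\,\Phi(s+N')+\eta .$$
By iteration, $\Phi(1)\le\vartheta:=C(e^{-cS}+\eta)$. We may assume that $\vartheta\le1$.

\medskip\noindent\emph{Step 4: pointwise bounds.}
Let $t$ be good. Lemma \ref{lem:point} with $\tau=\sqrt\vartheta$ gives $\|w(t)\|^2\le C\vartheta^{1/4}$. By \eqref{aux}, $|\Sigma(t)|\le C\vartheta^{1/12}$.

Choose good times $a\in(t-1,t)$ and $b\in(t,t+1)$ with $G(a),G(b)\le\vartheta$. By \eqref{Mest} and \eqref{adjest}, $\int y(t)(p(t)-\psi)^2\le C\vartheta$. Since $p$ is bounded, $\int_{\bo}\by\,(p(t)-\bp)^2\le C(\vartheta+\|w(t)\|)$. We split $\bo$ into $\{\delta\le s\}$ and $\{\delta>s\}$ and optimize in $s$. As $p(t)=0$ outside $\omega(t)$, we obtain
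$$\|p(t)-\bp\|^2\le C(\vartheta+\|w(t)\|)^{1/2}+C|\Sigma(t)| .$$
Each term on the left of \eqref{expo} is thus bounded by a constant times a positive power of $\vartheta$. This proves \eqref{expo}. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{sec:conv}

An element of $\Hx_\xi$ depends continuously on its trace, so we may assume that $v$ is smooth up to $\Gamma$. We extend it smoothly. If $\xi=0$, we may also assume that $v$ is real. Let $h(t)=\operatorname{Re}(e^{i\xi t}v)$. Then $\partial_th=\Delta h$ in $\bo$, $h(t)\in\mathcal V$, and the time average $q$ of $Q(h(t))$ is negative.

Fix a small neighborhood $O$ of $\bo\cup\Gamma$ such that $\phi<0$ on $\overline O\setminus(\bo\cup\Gamma)$. For small $\eps>0$, set
$$u(t)=\chi_O\,\big(\phi+\eps h(t)+c_\eps(t)\big)_+,\qquad \omega(t)=\{u(t)>0\},$$
where the constant $c_\eps(t)$ is chosen so that $|\omega(t)|=m$. At $\eps=c_\eps=0$, the derivative of the volume in $c_\eps$ is $\int_\Gamma|\nabla\by|^{-1}>0$, and its derivative in $\eps$ is $\int_\Gamma h/|\nabla\by|=0$. By the implicit function theorem, $c_\eps$ is smooth and periodic, with $|c_\eps|+|c_\eps'|\le C\eps^2$. So $\omega$ is a smooth periodic path, and $\Sigma\subset\{\delta\le C\eps\}$.

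In the sense of distributions,
$$\partial_tu-\Delta u=f\chi_\omega+F-\pi_u .$$
Here $\pi_u(t)$ is the surface measure on $\partial\omega(t)$ with density $|\nabla u|$, and
$$F=\chi_\omega\big(-\Delta\phi-f+\eps(\partial_th-\Delta h)+c_\eps'\big).$$
The function $F$ is $O(\eps^2)$ in $\bo$ and $O(\eps)$ in $\omega\setminus\bo$, so $\|F\|\le C\eps^{3/2}$. We subtract this equation from \eqref{pen} and test with $y_n-u$:
$$\frac12\frac d{dt}\|y_n-u\|^2+\|\nabla(y_n-u)\|^2+\int V_ny_n^2=\langle\pi_u-F,y_n-u\rangle .$$
The measures $\pi_u(t)$ are bounded in $H^{-1}(\Omega)$, and $y-u$ has zero trace on $\partial\omega(t)$ at good times. Integrating in time and letting $n\to\infty$, we obtain
$$\int_0^T\|\nabla(y-u)\|^2+\D(0,T)\le C(1+\eps^3T).$$

By construction, $u-\by$ and $(\nabla u-X)\chi_\omega$ differ from $\eps h\chi_{\bo}$ and $\eps\chi_{\bo}\nabla h$ by $O(\eps^{3/2})$ in $L^2(\Omega)$. The same is therefore true of $w$ and $\zeta$, in quadratic mean over $(0,T)$ as $T\to\infty$. Moreover $\int_{\omega\setminus\bo}\beta\le C\eps^3$ and $\int_\Sigma\delta|w|\le C\eps^{3/2}\|w\|$. By \eqref{rot}, \eqref{expand} and \eqref{QQ},
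$$\limsup_{T\to\infty}J_T(\omega)=j(\by)+q\eps^2+O(\eps^{5/2}).$$
This is less than $j(\by)$ for small $\eps$. \qed

\subsection{Proof of Theorem \ref{thm:global}}

(i) Here $\bp=\by$ and $\rho=1$, and $\bo$ is a regular critical shape. The identity \eqref{energy} gives
$$\int_0^Tj(y)\ge\int_0^TE(y)-\frac12\|y_0\|^2 .$$
At good times, $y(t)$ lies in the weakly closed set $\{u\in H^1_0(\Omega):|\{u\ne0\}|\le m\}$. Since $E(y_\omega)=j(y_\omega)$ for every $\omega$, the minimum of $E$ on this set is $j(\by)$, and it is attained only at $\by$. By Rellich's theorem, $\|u-\by\|>\eps$ implies $E(u)\ge j(\by)+c_\eps$ on this set, with $c_\eps>0$. Measure-turnpike follows.

Let $v\in\Hx_\xi\setminus\{0\}$. Its trace is not zero, since $-i\xi$ is not a Dirichlet eigenvalue. Let $v_0\in\Hx_0$ be the harmonic function with the same trace. As $\rho=1$ and $\gamma=0$, Dirichlet's principle gives $Q(v)\ge Q(v_0)>0$. So \eqref{H} holds and Theorem \ref{thm:main}(i) applies.

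\medskip
For (ii) and (iii) we use the following criterion. In the tracking case, exponential turnpike holds at a regular critical shape if, for some $\kappa\in(0,\frac12]$,
\begin{equation}\label{crit}
W_T(\omega)\ge\kappa\int_0^T\|w\|^2-C\qquad\text{for all $T$ and all paths.}
\end{equation}
Indeed, measure-turnpike is immediate from \eqref{crit}. Up to a constant, $j(u)-\kappa\|u-\by\|^2$ is the cost $\tilde j$ with data $\tilde\gamma=1-2\kappa$ and $\tilde z=y_d-2\kappa\by$. It has the same $g$, $\bp$ and $\rho$, and its form \eqref{Q} is $Q(v)-\kappa\|v\|^2$. By \eqref{crit}, no periodic path beats $\bo$ for $\tilde j$. Theorem \ref{thm:main}(ii) gives $Q(v)\ge\kappa\|v\|^2$ on every $\Hx_\xi$. So \eqref{H} holds and Theorem \ref{thm:main}(i) applies.

\medskip
(ii) The function $g=y_d-\by$ is radial and positive in $\bo$. Hence $\bp$ is radial and decreasing, and $\bo$ is a regular critical shape. We use a symmetrization argument in the spirit of \cite{ATL}.

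For $u\ge0$, let $u^\#$ be its symmetric decreasing rearrangement and let $S(u)=(\bp,u^\#)$. Then $S(u)$ is the supremum of $(q,u)$ over all $q\ge0$ equimeasurable with $\bp$. Let $P_h$ be the heat semigroup of $\R^d$, and extend $f$ to a nonnegative radial nonincreasing function on $\R^d$. By (A1), $y(t+h)\le P_hy(t)+\int_0^hP_sf\,ds$. Riesz's rearrangement inequality \cite[Chapter 3]{LL} gives
$$S(y(t+h))-S(y(t))\le(P_h\bp-\bp,y^\#(t))+\int_0^h(\bp,P_sf)\,ds .$$
By the P\'olya--Szeg\H o inequality, $y^\#\in L^2(0,T;H^1_0(\bo))$. Also $(P_h\bp-\bp)/h\to\Delta\bp$ in $H^{-1}(\R^d)$. We divide by $h$, integrate over $(0,T-h)$ and let $h\to0$. Since $S(y)$ is bounded and $(\bp,f)=(g,\by)$, we obtain
$$\int_0^T(g,y^\#-\by)\le C .$$

We have $|\by'(r)|\le Cr$, so $\tilde z=y_d-2\kappa\by$ is radial and nonincreasing for small $\kappa>0$. The Hardy--Littlewood inequality and convexity give
$$\tilde j(y)\ge\tilde j(y^\#)\ge\tilde j(\by)-(g,y^\#-\by).$$
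Integration in time proves \eqref{crit}.

\medskip
(iii) For every $\lambda>0$, the set $\bo$ is a regular critical shape, with adjoint $\lambda\bp$. The excess is $W_T^\lambda=\int_0^T(\frac12\|w\|^2-\lambda(g,w))$. Let $\lambda^*$ be the supremum of the $\lambda$ for which $W^\lambda_T$ is bounded below, uniformly in $T$ and in the path. By \eqref{rot} and \eqref{garding},
$$\int_0^T\Big(\big(\tfrac\gamma2+C_0\big)\|w\|^2-(g,w)\Big)\ge-C,$$
so $\lambda^*>0$.

If $\lambda<\lambda^*$, choose $\lambda'>\lambda$ such that $W_T^{\lambda'}$ is bounded below. Then \eqref{crit} follows from
$$W^\lambda_T=\frac\lambda{\lambda'}W_T^{\lambda'}+\frac12\Big(1-\frac\lambda{\lambda'}\Big)\int_0^T\|w\|^2 .$$
If $\lambda>\lambda^*$, there are paths with arbitrarily negative excess. By (A1), replacing $y_0$ by another state changes the excess by at most a fixed constant. Repeating a path of sufficiently negative excess therefore gives a periodic path that beats $\bo$. \qed

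\section{Two examples: proof of Theorem \ref{thm:fail}}

\paragraph{(i) A travelling domain.}
We place the source and the target far apart. A static domain that joins them must be thin, and it transmits much less heat than a thick domain that travels from one to the other.

Let $\Omega=(0,\ell)\times(0,1)^{d-1}$, with $\ell$ a large integer, and take $m=2$ and $y_0=0$. Let $C_i=(i-1,i)\times(0,1)^{d-1}$, and let $K_i$ be the concentric closed cube of side $1/2$. Fix $f_0\in C_c^\infty(C_1;[0,1])$ equal to $1$ on $K_1$, and let $g_0$ be its translate to $C_\ell$. We first use the source $f_0$ and maximize the mean of $(g_0,y)$.

Let $u=y_\omega$ with $|\omega|\le2$, and set $I_i=\int_{\{x_1>i\}}|\nabla u|^2$. Poincar\'e's inequality in $C_1$ and $C_\ell$ gives $I_0\le1$ and $(g_0,u)\le I_{\ell-1}^{1/2}$. For $i\ge2$, we test the equation of $u$ with $\min(1,(x_1-i+1)_+)u$ and get $I_i\le\int_{C_i}|u||\nabla u|$.

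At least $\ell/2-2$ indices $i\in\{2,\dots,\ell-1\}$ satisfy $|\omega\cap C_i|\le4/\ell$. For these, the Sobolev--Poincar\'e inequality applied to $u^2$ gives $\|u\|_{L^2(C_i)}\le C\ell^{-1/d}\|\nabla u\|_{L^2(C_i)}$. Hence $I_i\le C\ell^{-1/d}I_{i-1}$, with $C=C(d)$. For large $\ell$, every static shape therefore satisfies
\begin{equation}\label{pipe}
(g_0,y_\omega)\le(C\ell^{-1/d})^{\ell/4-1}.
\end{equation}

Now take $\omega(t)=(i-1,i+1)\times(0,1)^{d-1}$ for $t\in(i-1,i)$, $i=1,\dots,\ell-1$, and repeat this path periodically. During each step, the state dominates the Dirichlet solution in the current box. The heat kernel of the box is positive, so there is $c=c(d)>0$ such that, by induction, $y\ge c^i$ on $K_{i+1}$ during the second half of step $i$. The mean of $(g_0,y)$ over each period is thus at least $c_1^\ell$, with $c_1=c_1(d)>0$. We fix $\ell$ so large that this exceeds the right-hand side of \eqref{pipe}.

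Finally, let $f=f_0+s$ and $y_d=(g_0+\sqrt s)/s$, with $s>0$ small. Then $y_d\ge M$, so Theorem \ref{thm:exist} applies. If $y^0$ denotes the state with source $f_0$, then $s\,j(y)=-(g_0,y^0)+O(\sqrt s)$, uniformly over static shapes, paths and times. The strict gap persists for small $s$. \qed

\paragraph{(ii) A vibrating interval.}
Let $\Omega=(-2,2)$, $m=2$, $f=1$ and $\bo=(-1,1)$, so that $\by=\frac12(1-x^2)_+$. For large $b$, take an even $k\in C_c^\infty(\Omega)$ with $0\le k\le b=k(1)$ and $\int k\le1/3$. Let $g=1+k$ and $z=\gamma\by+g$. Up to a factor and a constant, $j$ is the tracking cost with $y_d=\by+g/\gamma$. By symmetry, $\bo$ is a regular critical shape.

We first show that $\bo$ is the unique static optimum when $\gamma=C_1b$, with $C_1>3$ a large absolute constant. A static state $y$ is a sum of parabolas over disjoint intervals, whose half-lengths $r_1\ge r_2\ge\dots$ satisfy $\sum r_i\le1$. Let $h$ be the center of the first interval (take $r_1=h=0$ if $y=0$). Set $s=1-r_1$, $\by_h=\by(\cdot-h)$ and $w=y-\by$. Then
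$$\int w=\frac23\Big(\sum r_i^3-1\Big)\le-\frac23s,\qquad \|y-\by_h\|_{L^\infty(\R)}\le s .$$
It follows that $s\le C\|w\|$ and $|h|\le C\|\by_h-\by\|_{L^2(\R)}\le C\|w\|$. The function $h\mapsto(k,\by_h)$ is even, and its second derivative is bounded by $4b$. Hence
$$(g,w)\le-\frac23s+\frac13s+2bh^2\le Cb\|w\|^2 ,$$
with $C$ absolute. For $C_1$ large, $j(y)-j(\by)\ge\frac\gamma4\|w\|^2$, as required.

Next we compute $Q$. We have $\rho(1)=\frac12\int_{-1}^1g\in[1,\frac76]$ and $g(1)=2\rho'(1)+\rho(1)$. An element $v$ of $\Hx_\xi$ is odd and satisfies $(|v|^2)''=2|v'|^2$. Integration by parts in \eqref{Q} gives
$$Q(v)=\rho(1)\int_{-1}^1|v'|^2+\frac\gamma2\int_{-1}^1|v|^2-\big(1+b+\rho(1)\big)|v(1)|^2 .$$
The space $\Hx_0$ is spanned by $v=x$, and $Q(x)\ge\gamma/3-b>0$. At the frequency $\xi=\gamma$, take $v=\sinh(\sqrt{i\gamma}\,x)/\sinh\sqrt{i\gamma}$. Then $Q(v)\le C\sqrt\gamma-b$, which is negative for large $b$. Theorem \ref{thm:main}(ii) concludes the proof. \qed

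\section{Further comments}

The two examples fail for different reasons. In the second, the improvement comes from small oscillations, and \eqref{H} detects it. In the first, it comes from a large motion. Such motions are the reason why Theorem \ref{thm:main}(i) contains a global hypothesis.

For the compliance, neither mechanism can occur. The proof of Theorem \ref{thm:global}(i) shows that, without any smoothness or uniqueness assumption, $1$-optimal states stay within any given distance of the set of optimal static states, outside a set of times of bounded measure.

Three questions are left open. The first is the borderline case where $Q\ge0$ on all $\Hx_\xi$ but \eqref{H} fails. It occurs for constant $f$ and $y_d$, because of translations. The second concerns static optima that are singular or touch $\partial\Omega$. The third is whether \eqref{expo} holds in Hausdorff distance for optimal paths. This would require density estimates for optimal moving domains, whereas the proofs above use no regularity of these domains.

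\appendix
\section{State equation and energy identity}\label{app}

\noindent\textbf{(A1)} Let $U_n(t,s)$ be the evolution operator of $\partial_t-\Delta+V_n$, and let $e^{t\Delta}$ be the Dirichlet heat semigroup of $\Omega$. On nonnegative functions, $U_n(t,s)$ and its adjoint are nonnegative and decrease with $n$. So they converge strongly, to $U(t,s)$ and $U(t,s)^*$. We have $U(t,s)U(s,r)=U(t,r)$ and $|U(t,s)h|\le e^{(t-s)\Delta}|h|$, hence $\|U(t,s)\|\le e^{-c(t-s)}$. For all $s\le t$,
\begin{equation}\label{duhamel}
y(t)=U(t,s)y(s)+\int_s^tU(t,r)(f\chi_{\omega(r)})\,dr,\qquad p(t)=\int_t^TU(r,t)^*(z-\gamma y(r))\,dr .
\end{equation}
In particular, $0\le y\le M$ and $|p|\le C$. Restarting \eqref{pen} from $y(a)$ at time $a$, or \eqref{penadj} from $p(b)$ at time $b$, does not change the limit.

\medskip\noindent\textbf{(A2)} If $\omega(t)$ equals a smooth open set $\bo$ on $(a,b)$, then for $a<t\le b$ the operator $U(t,a)$ is the restriction to $\bo$ followed by the Dirichlet heat semigroup of $\bo$. This is the monotone convergence theorem for quadratic forms \cite{BS}.

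\medskip\noindent\textbf{(A3)} The energy estimate bounds $\iint(|\nabla y_n|^2+V_ny_n^2)$ uniformly in $n$ and in the path, and likewise for $p_n$. So $y_n\rightharpoonup y$ in $L^2(0,T;H^1_0(\Omega))$, and $y,p$ vanish a.e.\ outside $\omega(t)$. In the sense of distributions,
\begin{equation}\label{flux}
\partial_ty-\Delta y=f\chi_\omega-\pi,\qquad \pi=\lim_nV_ny_n\ge0 .
\end{equation}
Let $\rho$ be smooth and positive on $\overline\Omega$. Restart $y_n$ at time $a$ and test its equation with $\rho y_n$. Passing to the limit, we see that
\begin{equation}\label{defect}
\D(a,b)=\lim_n\int_a^b\!\!\int\rho\big(|\nabla(y_n-y)|^2+V_ny_n^2\big)\ge0
\end{equation}
exists, and that
\begin{equation}\label{energy}
\Big[\frac12\int\rho y^2\Big]_a^b+\int_a^b\!\!\int\Big(\rho|\nabla y|^2-\frac12y^2\Delta\rho-\rho fy\Big)+\D(a,b)=0 .
\end{equation}
This identity shows that $\D$ is additive over adjacent intervals.

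\medskip\noindent\textbf{(A4)} Let $I$ be a bounded interval and $O$ a smooth bounded open set. Suppose that $v_k$ is bounded in $L^2(I;H^1(O))$ and that the measures $\partial_tv_k-\Delta v_k$ have bounded mass on $I\times O$. Then $v_k$ is relatively compact in $L^2(I\times O)$. Indeed, $v_k$ is bounded in $BV(I;H^{-r}(O))$ for large $r$, and \cite[Theorem 5]{JS} applies.

\end{document}
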